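\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lq}{\mathfrak q}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Obar}{\overline{\mathcal O}}
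\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\reg}{\mathrm{reg}}

\title{Nilpotent Orbits and Cotangent Bundles\\ of Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
We classify the nilpotent orbits $\OO$ in complex simple Lie algebras whose normalized closure is isomorphic to $(T^*X)^\aff$ for a smooth variety $X$ of dimension $\frac12\dim\OO$. The variety $X$ need not be quasi-affine, and the isomorphism need not respect any group action or bracket. We also solve the problem for covers of nilpotent orbits. For orbit closures of type $G_2$, $F_4$ and $E_8$, the variety $X$ must agree with a flag variety in codimension one, which excludes the minimal orbits. The condition on $\dim X$ cannot be dropped.
\end{abstract}

\section{Introduction.}

Let $G$ be a simply connected complex simple group with Lie algebra $\Lg$. Varieties are irreducible and separated. For a variety $V$, we write $\C[V]$ for its ring of regular functions and $V^\aff=\Spec\C[V]$ for its affinization. An open subset is \emph{big} if its complement has codimension at least two. If $\OO\subset\Lg$ is a nilpotent orbit, then $\OO^\aff$ is the normalization of the closure $\Obar$.

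A \emph{cotangent model} of an affine variety $Y$ is a smooth variety $X$ such that
\[
    (T^*X)^\aff\cong Y,\qquad \dim Y=2\dim X.
\]
The isomorphism is only one of varieties. Jia \cite{JiaB} uses this term for quasi-affine $X$, in which case the second condition follows from the first. In general it has to be imposed, since \emph{every} normal affine variety is the affinization of some cotangent bundle (Theorem~\ref{anyvariety}).

For example, the nilpotent cone of $\mathfrak{sl}_2$ has no quasi-affine model \cite{JiaA}, but it has the model $\mathbb P^1$. More generally, call $\OO$ \emph{birationally Richardson} if, for some parabolic subgroup $Q$, the moment map sends $T^*(G/Q)$ birationally onto $\Obar$. Then $G/Q$ is a model of $\OO^\aff$; see \cite{BL}. By \cite{Fu03}, these are exactly the orbits for which $\OO^\aff$ has a symplectic resolution. We study the following problem.
\begin{center}
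{\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.86\textwidth}
\centering
Which nilpotent orbits, and which of their covers, have an affinization with a cotangent model, quasi-affine or not?
\end{minipage}}}
\end{center}

Quasi-affine models of orbit closures are understood. Fu and Liu \cite[Theorem~4.2]{FuLiu} constructed them by intersecting orbits with abelian nilradicals; an analogue for differential operators goes back to \cite{LSS}. Jia proved that there is none for the minimal orbits of type $G_2$, $F_4$ and $E_8$ \cite{JiaA}. He then extended this to all nonzero orbits of those types and settled the classical types \cite{JiaB}, and completed the classification in \cite{JiaC}. The resulting list consists of certain square-zero orbits in classical types, the orbit $A_1$ in $E_6$, and the orbits $A_1$ and $2A_1$ in $E_7$. His nonexistence proofs use that $T^*X$ is an open subset of $\Obar$.

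Our main theorem removes the quasi-affine hypothesis. For a partition $\lambda$, extended by zeros, let $d(\lambda)$ be the number of indices $i$ such that $\lambda_i-\lambda_{i+1}$ is odd.

\begin{theorem}\label{main}
Let $\OO\subset\Lg$ be a nonzero nilpotent orbit, with Jordan type $\lambda$ if $\Lg$ is classical. Then $\OO^\aff$ has a cotangent model exactly in the following cases.
\[
\begin{array}{c|l}
\text{type of }\Lg&\text{orbits}\\ \hline
A_r&\text{all}\\
B_r\ (r\ge3)&d(\lambda)=1,\text{ or }\OO\text{ minimal}\\
C_r\ (r\ge2),\ D_r\ (r\ge4)&d(\lambda)\le2\\
G_2&\text{birationally Richardson, or }\widetilde A_1\\
F_4,\ E_8&\text{birationally Richardson}\\
E_6&\text{birationally Richardson, or }A_1,\ A_2+A_1\\
E_7&\text{birationally Richardson, or }A_1,\ 2A_1,\ A_3
\end{array}
\]
\end{theorem}

Since $(T^*X)^\aff$ is normal, $\Obar$ itself has a model if and only if it is normal and $\OO$ is in the table. The table includes orbits that have neither a symplectic resolution nor a quasi-affine model. These are $A_2+A_1$ in $E_6$, $A_3$ in $E_7$, and infinitely many orbits in types $C$ and $D$, such as $(4,1,1)$ in $\mathfrak{sp}_6$. In the three types considered in \cite{JiaA} we can say more.

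\begin{theorem}\label{threetypes}
Let $\Lg$ have type $G_2$, $F_4$ or $E_8$, and let $\OO$ be a nonzero nilpotent orbit.
\begin{enumerate}
\item Any cotangent model of $\Obar$ shares a big open subset with a flag variety $G/Q$. If $\OO$ is minimal, then $\Obar$ has no cotangent model.
\item If $\OO$ is minimal, then there is no Poisson isomorphism $\Obar\cong(T^*X)^\aff$ with $X$ smooth of any dimension.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows from a uniform criterion for covers of orbits, Theorem~\ref{covers}, which also extends the quasi-affine classification to covers. To prove it, we embed $T^*X$ as a big open subset of a partial resolution that fibers over a flag variety. We then compare fiber dilation with its leading term along that flag variety. The idea of taking a leading term comes from the tangent representation of \cite{JiaA}. Our new models are obtained by combining the construction of Fu and Liu with parabolic induction.

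\section{Orbit covers and birational induction.}\label{setup}

We identify $\Lg$ with $\Lg^*$ by the Killing form. Let $\Ot\to\OO$ be a connected finite \'etale cover of a nilpotent orbit of dimension $2n>0$. Put
\[
    Y=\Ot^\aff,\qquad R=\C[Y].
\]
The variety $Y$ is normal, the moment map $\nu:Y\to\Obar$ is finite, and $\Ot=\nu^{-1}(\OO)$ is big in $Y$. There is a $\Gm$-action $\delta$ on $Y$ that commutes with $G$ and satisfies $\nu(\delta_ty)=t^2\nu(y)$. It defines a grading $R=\bigoplus_{k\ge0}R_k$ with $R_0=\C$ and $\Lg\subset R_2$ \cite{BK}. The Kirillov--Kostant form gives a symplectic form $\omega$ of weight $2$ on $Y_\reg$. It extends to a regular form on any resolution of $Y$ \cite{Pan,LMM}. In particular, $Y$ has canonical singularities.

\begin{definition}
The cover $\Ot$ is \emph{saturated} if $R_1=0$ and $R_2=\Lg$.
\end{definition}

An orbit with normal closure is saturated. By Brylinski and Kostant \cite[Theorems~1, 3, 4 and~5]{BK}, there are two possibilities in general. Either $\Ot$ is the double cover of the minimal orbit of $\mathfrak{sp}_{2n}$ and $Y=\C^{2n}$, or $Y$ is singular and is the affinization of a saturated cover for the simple Lie algebra $R_2$. So it is enough to study saturated covers.

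Fix a maximal torus and a Borel subgroup $B$ containing it. Let $Q=MN$ be a standard parabolic subgroup with its standard Levi decomposition, and let $\Delta_M$ be the set of simple roots of $M$. We allow $Q=G$. Let $\Ot_M$ be an $M$-homogeneous cover of a nilpotent orbit $\OO_M\subset\Lm$, and put $Y_M=\Ot_M^\aff$. The group $Q$ acts on $Y_M$ through $M$, and hence on $Y_M\times_{\Lm}\Lq=Y_M\times\Ln$. Set
\[
    Z(Q,\Ot_M)=G\times_Q(Y_M\times\Ln).
\]
This variety is proper over $\Lg$. It has an open $G$-orbit $\Ot$, which covers a nilpotent orbit and is said to be \emph{birationally induced} from $\Ot_M$. The affinization of $Z(Q,\Ot_M)$ is $\Ot^\aff$, and $\omega$ extends to a symplectic form on its smooth locus \cite{Los,LMM}. For $\OO_M=0$ we get $T^*(G/Q)$.

A simple root $\alpha$ is \emph{cominuscule} if it has coefficient $1$ in the highest root. There is no such root in types $G_2$, $F_4$ and $E_8$. The fundamental coweight $\mu$ attached to a cominuscule root has weights $1,0,-1$ on $\Lg$, and we write the weight decomposition as
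\[
    \Lg=\Lu\oplus\Ll\oplus\Lu^-.
\]
Let $L$ and $P^-$ be the connected subgroups with Lie algebras $\Ll$ and $\Ll\oplus\Lu^-$.

\begin{definition}
The cover $\Ot_M$ is \emph{admissible} if there is a cominuscule root $\alpha$ of $\Lg$ such that
\begin{enumerate}
\item $\alpha\in\Delta_M$ and $\OO_M\cap\Lu\ne\varnothing$;
\item if $\OO_M\cap\Lu$ is dense in $\Lm\cap\Lu$, then $\Ot_M\to\OO_M$ has degree greater than one.
\end{enumerate}
\end{definition}

In this case $\OO_M$ lies in the simple factor $\Lm_\alpha$ of $\Lm$ that has $\alpha$ as a root.

\begin{theorem}\label{covers}
If $\Ot$ is birationally induced from a zero orbit or from an admissible cover, then $Y$ has a cotangent model. If $\Ot$ is itself admissible, with $M=G$, then $Y$ has a quasi-affine cotangent model. If $\Ot$ is saturated, then the converses of both statements hold.
\end{theorem}

We will use three standard facts.

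\begin{lemma}\label{bruhat}
The complement of the open orbit $P^-Q/Q$ in $G/Q$ contains at most one prime divisor. It contains none if $\alpha\in\Delta_M$.
\end{lemma}
\begin{proof}
Such a divisor is stable under the opposite Borel subgroup $B^-$. Hence it is the closure of $B^-s_\beta Q/Q$ for a simple root $\beta\notin\Delta_M$. If $\beta\ne\alpha$, then $s_\beta$ has a representative in $L$, and this cell lies in $P^-Q/Q$.
\end{proof}

\begin{lemma}\label{parabolic}
Let $\Lq\subset\Lg$ be a subalgebra such that $\Lq^\perp$ consists of nilpotent elements. Then $\Lq$ is parabolic, with nilradical $\Lq^\perp$.
\end{lemma}
\begin{proof}
The Killing form vanishes on $\Lq^\perp$, so $\Lq^\perp\subset\Lq$. As $[\Lq,\Lq^\perp]\subset\Lq^\perp$, the space $\Lq^\perp$ is a subalgebra of nilpotent elements. It therefore lies in the nilradical $\mathfrak b^\perp$ of some Borel subalgebra $\mathfrak b$, and $\Lq\supset\mathfrak b$.
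\end{proof}

\begin{lemma}\label{dense}
Suppose that $\OO\cap\Lu$ is dense in $\Lu$ and that $\OO$ is not simply connected. Then $\pi_1(\OO)=\mathbb Z/2$. Along an orbit of codimension two, $\Obar$ is analytically isomorphic to $\C^{2n-2}\times(\C^2/\pm1)$.
\end{lemma}
\begin{proof}
By \cite[Corollary~6.1.6 and \S8.4]{CM}, the orbits in question are
\[
(2^k)\subset\mathfrak{sl}_{2k},\quad (2^k)\subset\mathfrak{sp}_{2k},\quad (2^{2k})\subset\so_{4k},\quad (3,1^{k-3})\subset\so_k,\quad (3A_1)''\subset\mathfrak e_7,
\]
and each has fundamental group $\mathbb Z/2$. Their generic singularities are of type $A_1$ by \cite{KP81,KP82,FJLS}.
\end{proof}

\section{Attracting sets.}\label{attracting}

Let $\Gm$ act on an affine variety $V$. Put $A=\C[V]$, and let $A^{(k)}$ be the space of functions with $f(t\cdot v)=t^kf(v)$. The \emph{generator} of the action is the derivation that equals $k$ on $A^{(k)}$. Define
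\[
V^+=\{v\in V:\lim_{t\to0}t\cdot v\text{ exists in }V\},\qquad
V^s=\{v\in V^+:\lim_{t\to0}t\cdot v\notin V_\reg\}.
\]
Let $I$ be the ideal of the singular locus. Then $V^+$ is the zero set of $\bigoplus_{k<0}A^{(k)}$, and $V^s$ is the zero set of $I^{(0)}$ in $V^+$. For a fixed point $z$, let $a(z)$ and $b(z)$ be the codimensions of $V^+$ and $V^s$ in $V$ at $z$. We put $b(z)=\infty$ if $z\notin V^s$.

\begin{lemma}\label{formalinvariants}
The numbers $a(z)$ and $b(z)$ depend only on the completed local ring $\widehat A$ at $z$ and the action of the generator on it.
\end{lemma}
\begin{proof}
Let $J\subset A$ be a graded ideal, and let $\mathfrak a$ be the ideal of $z$. The maps $J\to(J+\mathfrak a^j)/\mathfrak a^j$ are surjective on each weight space. So every eigenvector of eigenvalue $k$ in $J\widehat A$ is a limit of elements of $J^{(k)}$. Ideals of $\widehat A$ are closed, so these eigenvectors generate $J^{(k)}\widehat A$. Apply this to $J=A$ and $J=I$. By excellence, $I\widehat A$ is the ideal of the singular locus of $\Spec\widehat A$.
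\end{proof}

The next lemma is the argument of \cite[Lemma~3.7]{Fu03} and \cite[Theorem~4.2]{FuLiu}.

\begin{lemma}\label{cotangent}
Let $\Gm$ act on a smooth variety $S$ with a symplectic form of weight one. Suppose that $S$ is covered by stable affine open sets $V$ with $V^+=V$. Then the fixed locus $X$ is a smooth variety, and $S\cong T^*X$ equivariantly.
\end{lemma}
\begin{proof}
By \cite{BB}, the limit map $S\to X$ is a locally trivial bundle over a smooth base, and its fibers are the normal spaces to $X$ with their linear actions. The tangent weights at a point of $X$ are nonnegative, and the form pairs weight $k$ with weight $1-k$. Thus only $0$ and $1$ occur. The transition maps of the bundle commute with scalars, so they are linear. Hence $S$ is the normal bundle of $X$, which the form identifies with $T^*X$.
\end{proof}

If $V^+=V$, then $V\setminus V^s$ is smooth and is covered by the sets $\{f\ne0\}$ with $f\in I^{(0)}$. It therefore satisfies the covering hypothesis of the lemma.

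Fix a cominuscule root $\alpha$. Following \cite[\S4.2]{FuLiu}, consider the action
\begin{equation}\label{sigma}
    \sigma_t=t\Ad(\mu(t))^{-1}
\end{equation}
on $\Lg$. Its weights on $\Lu,\Ll,\Lu^-$ are $0,1,2$. It preserves each nilpotent orbit $\OO'$ of a standard Levi subalgebra and gives its symplectic form weight one. The fixed locus in $\OO'$ is therefore isotropic, so
\begin{equation}\label{isotropic}
    2\dim(\OO'\cap\Lu)\le\dim\OO'.
\end{equation}

\begin{proposition}\label{admissible}
Let $\alpha\in\Delta_M$. Then $\Ot_M$ is admissible with respect to $\alpha$ if and only if $\sigma$ lifts to $Y_M$ and $Y_M\setminus Y_M^s$ is big in $Y_M$.
\end{proposition}
\begin{proof}
Whenever $\sigma$ lifts, the finiteness of $\nu:Y_M\to\Lm$ gives $Y_M^+=Y_M$. The fixed locus is then $F=\nu^{-1}(\Lu)$. It is normal and irreducible, because $\C[F]=\C[Y_M]^{(0)}$.

Suppose that $\sigma$ lifts and that $Y_M\setminus Y_M^s$ is big. By Lemma~\ref{cotangent}, this open set is $T^*X$ for an open subset $X\subset F$. Thus $2\dim F=\dim\OO_M$. By \eqref{isotropic}, $\nu(F)$ cannot lie in the boundary of $\OO_M$, so $\OO_M$ meets $\Lu$. Assume that $\OO_M\cap\Lu$ is dense in $\Lm\cap\Lu$ and that the cover has degree one. Then $F\to\Lm\cap\Lu$ is finite and birational, hence an isomorphism. Taking weight zero in $\C[T^*X]=\C[Y_M]$ gives $\C[X]=\C[F]$, so $X$ is big in the affine space $F$. It follows that $Y_M\cong T^*F$ is smooth. But the affinization of a nonzero nilpotent orbit is singular. Hence $\Ot_M$ is admissible.

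Conversely, let $\Ot_M$ be admissible. We may assume $\OO_M\ne0$. We replace $\Lg$ by $\Lm_\alpha$ and drop the index $M$. For suitable $k>0$, the action $t\mapsto\sigma_{t^k}$ lifts to $Y$ by means of $G$ and $\delta$. The $k$th roots of unity act on $\Ot$ by deck transformations that fix the points over $\OO\cap\Lu$. They act trivially, so $\sigma$ lifts.

Let $\pr:\Lg\to\Lu$ be the projection along $\Ll\oplus\Lu^-$. It is the limit map of $\sigma$, and it is equivariant for $P^-\to L$. Put $\OO^\circ=\OO\cap\pr^{-1}(\OO)$. A point over $\OO^\circ$ has its limit in the smooth variety $\Ot$, so $\nu(Y^s)$ is disjoint from $\OO^\circ$.

Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\OO\cap\Lu$ and $h\in\Ll$. After conjugation by $L$, the element $h$ is dominant for $L$. Since $[e,\Lu]=0$, we also have $\alpha(h)\ge0$. So the Jacobson--Morozov parabolic $Q_h$ is standard. It contains the stabilizer of $e$, which gives a bundle $\tau:\OO\to G/Q_h$ with irreducible fiber $Q_he$. This fiber lies in the sum of the $h$-eigenspaces of eigenvalue at least $2$, and hence in $(\ad e)^2\Lg\subset\Lu$. Therefore
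\[
    \tau^{-1}(P^-Q_h/Q_h)=P^-Q_he\subset\OO^\circ.
\]
By Lemma~\ref{bruhat}, at most one prime divisor of $\Obar$ is disjoint from $\OO^\circ$. If $\alpha(h)=0$ there is none, and we are done.

Suppose that $\alpha(h)>0$. Then $h$ has positive eigenvalues on $\Lu$, so $\Lu\subset[\Lg,e]$ and hence $\Lu=[\Ll,e]$. Thus $\OO\cap\Lu$ is dense in $\Lu$, and $\dim\OO=2\dim\Lu$. By admissibility and Lemma~\ref{dense}, $\nu$ has degree two. The irreducible normal double cover $F\to\Lu$ of an affine space is branched along some irreducible hypersurface $H$, and $H\cap\OO=\varnothing$. The set $D=\Obar\cap\pr^{-1}(H)$ has pure codimension one and misses $\OO^\circ$. So it is the unique prime divisor missing $\OO^\circ$. Since $H\subset D$, we have $\pr(D)=H$.

A prime divisor contained in $Y^s$ would map onto $D$, and $Y$ would then have a singular point over a general point $x\in H$. By \eqref{isotropic}, the orbit of $x$ has codimension two in $\Obar$. There is only one point of $Y$ over $x$. By Lemma~\ref{dense}, the germ of $Y$ at that point is a connected normal double cover of $\C^{2n-2}\times(\C^2/\pm1)$, \'etale over the smooth locus. Such a germ is smooth. Hence $Y^s$ contains no divisor.
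\end{proof}

\section{Partial resolutions.}\label{partial}

Let $X$ be a cotangent model of $Y$, and let $\phi$ denote fiber dilation on $T^*X$. By Chow's lemma, $X$ has a big quasi-projective open subset. Passing to it does not change $\C[T^*X]$, so we assume that $X$ is quasi-projective.

\begin{lemma}\label{birational}
The map $f:T^*X\to Y$ is birational, and every prime divisor of $Y$ is the birational image of a divisor of $T^*X$. The canonical symplectic form $\omega_X$ of $T^*X$ defines a symplectic form on $Y_\reg$, and $\omega_X^n=c\,\omega^n$ with $c\in\C^\times$.
\end{lemma}
\begin{proof}
The map is dominant and the dimensions agree. So any rational function on $T^*X$ becomes integral over $R$ after multiplication by a nonzero element of $R$. By normality the product is regular, and hence lies in $R$. Thus $f$ is birational.

Suppose that a prime divisor $D\subset Y$ is not dominated by $f^{-1}(D)$. Choose a rational function $g$ on $Y$ with a pole along $D$ and no other pole. Choose $u\in R$ vanishing on $f(f^{-1}(D))$ but not on $D$. For large $j$, the function $u^jg$ is regular on $T^*X$ and is not in $R$, which is absurd. Hence $f^{-1}$ is an open immersion on a big open subset of $Y$, and $\omega_X$ is symplectic on $Y_\reg$. Finally, $\omega_X^n/\omega^n$ is a unit of $R$, so it is constant.
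\end{proof}

Let $\Gamma=G\times\Gm$ act on $Y$, with the second factor acting by $\delta$.

\begin{proposition}\label{completion}
There is a normal variety $Z$, projective and birational over $Y$, such that:
\begin{enumerate}
\item $T^*X$ is a big open subset of $Z$, and $\phi$ extends to $Z$;
\item the action of $\Gamma$ lifts to $Z$, and $\omega$ extends to a symplectic form on $Z_\reg$.
\end{enumerate}
If $X$ is quasi-affine, one can take $Z=Y$.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the pullback to $T^*X$ of an ample line bundle on $X$, chosen trivial if $X$ is quasi-affine. Put
\[
    Z=\Proj\bigoplus_{k\ge0}H^0(T^*X,\mathcal A^k).
\]
The bundle $\mathcal A$ is ample and $\phi$-linearized. So $T^*X\to Z$ is an open immersion, and $\phi$ extends.

Let $D_1,\dots,D_m$ be the prime divisors contracted by $f$. By Lemma~\ref{birational}, they have discrepancy zero over $Y$. By \cite[Corollary~1.4.3]{BCHM}, there is a projective birational morphism $Y_1\to Y$, with $Y_1$ normal and $\mathbb Q$-factorial, whose exceptional divisors are exactly the $D_i$. Then $Y_1$ is klt, $K_{Y_1}\sim0$, and $Y_1$ shares a big open subset with $T^*X$. Represent a power of $\mathcal A$ by an effective divisor $\Theta$ on $Y_1$. For small rational $\varepsilon>0$, the pair $(Y_1,\varepsilon\Theta)$ is klt. Every divisor on $Y_1$ is relatively big over $Y$, so this pair has a log canonical model over $Y$ by \cite[Theorem~1.2]{BCHM}. That model is $Z$. Hence $Z$ is normal and projective over $Y$, and each of its prime divisors is a divisor of $Y_1$. This proves (1).

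Let $W\to Y$ be a $\Gamma$-equivariant resolution. Since $Y$ is canonical, a divisor exceptional over $W$ has positive discrepancy over $Y$. So every $D_i$ is a divisor of $W$. Remove the other exceptional divisors from $W$, and call the result $W^\circ$. It is $\Gamma$-stable because $\Gamma$ is connected, and it shares a big open subset with $T^*X$. Thus $\mathcal A$ defines a line bundle on $W^\circ$ with the same section ring. A power of this bundle is $\Gamma$-linearizable, so $\Gamma$ acts on $Z$. The form $\omega$ is regular on $W^\circ$, and $\omega^n$ has no zeros there. This proves (2).
\end{proof}

For $\mathbb Q$-factorial terminalizations of $\OO^\aff$, the following description is due to Namikawa \cite{Nam09} and Fu \cite{Fu10}. See also \cite{Los}, and \cite{Mat} for covers. We give a direct proof of the version we need.

\begin{proposition}\label{structure}
Let $Z$ be normal, projective and birational over $Y$, and suppose that it satisfies Proposition~\ref{completion}(2). Then $Z\cong Z(Q,\Ot_M)$ as a $G$-variety over $\Lg$, for some $Q$ and $\Ot_M$. The action $\delta$ contracts each fiber $Y_M\times\Ln$ to its vertex.
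\end{proposition}
\begin{proof}
We also write $\nu$ for the proper map $Z\to\Lg$. Take $y\in\Ot\subset Z$, put $z=\lim_{t\to0}\delta_ty$, and let $Q$ be the stabilizer of $z$ in $G$. Choose a $\delta$-stable affine neighborhood $V$ of $z$ \cite{Sum}. If $gz\in V$, then $gy\in V^+$. These points are dense, so $V^+=V$, and $A=\C[V]$ is nonnegatively graded by $\delta$. The limit map is $V\to\Spec A_0$, and $Gz\cap V$ is dense and open in $\Spec A_0$. Let $V_z$ be the fiber over $z$.

By normality, $\omega$ defines a Poisson bracket of degree $-2$ on $A$. For $u\in A_0$, the derivation $\{u,-\}$ is locally nilpotent and kills $A_0$. Its flow therefore preserves $V_z$. For $\xi\in\Lg\subset A_2$, the function $\{u,\xi\}$ lies in $A_0$. Up to a sign convention, its value on $V_z$ is the constant $du_z(\xi\cdot z)$. So the flow on $V_z$ covers translation of $\Lg$ in the direction
\[
    du_z\in T_z^*(Gz)=\Lq^\perp.
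\]
All directions in $\Lq^\perp$ occur, and $\nu(z)=0$. Hence $\Lq^\perp\subset\Obar$. By Lemma~\ref{parabolic}, $Q$ is parabolic. After translating $y$, we may assume that $Q=MN$ is standard.

The orbit $Gz$ is now closed. Thus the open set $G\cdot V$ has an equivariant limit map to $G/Q$, and $G\cdot V=G\times_QV_z$. The fiber $V_z$ is a normal affine variety with dense orbit $Qy$. The stabilizer of $y$ lies in $Q$, and its Lie algebra is the centralizer of $\nu(y)$. So $\nu(y)\in\Lq$, and $\nu(V_z)\subset\Lq$.

Choose functions in $A_0$ whose differentials at $z$ form a basis of $\Lq^\perp=\Ln$. They Poisson commute. Their flows give an action of the vector group $\Ln$ on $V_z$ that covers translation on $\Lq=\Lm\oplus\Ln$. Therefore
\[
    V_z\cong V_M\times\Ln=V_M\times_{\Lm}\Lq,\qquad V_M=V_z\cap\nu^{-1}(\Lm).
\]
The variety $V_M$ is normal and affine. The map $\nu$ has finite fibers on $Qy$, so $V_M\to\Lm$ is generically finite onto its image. Hence $\C[V_M]$ consists of the elements of $\C[V_z]$ that are algebraic over the image of $\C[\Lq/\Ln]$. In particular it is stable under $Q$ and $\delta$, and the displayed isomorphism is equivariant.

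The connected group $N$ acts trivially on $\Lq/\Ln$, and so on $V_M$. The dense $Q$-orbit in $V_M$ is thus a cover $\Ot_M$ of a nilpotent $M$-orbit, and
\[
    \C[\Obar_M]\subset\C[V_M]\subset\C[\Ot_M].
\]
The last ring is integral over the first, so normality gives $V_M=Y_M$. Hence $G\cdot V=Z(Q,\Ot_M)$. This open subset is proper over $\Lg$, so it is all of $Z$.
\end{proof}

We regard $G/Q$ as the subvariety of $Z$ formed by the vertices of the fibers.

\section{The leading term of fiber dilation.}\label{leading}

In the four lemmas of this section, $\Ot$ is saturated. Degrees of derivations and weights of forms refer to $\delta$, whose generator we denote by $\partial$. We write $\mathcal L$ for the Lie derivative.

\begin{lemma}\label{nonnegative}
The ring $R$ has no nonzero derivation of negative degree. There is no nonzero $2$-form of weight less than $2$ on $Y_\reg$.
\end{lemma}
\begin{proof}
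A derivation of $R$ is determined by its values on $\Lg=R_2$, because $R$ is algebraic over $\C[\Obar]$. Since $R_1=0$, the only possible negative degree is $-2$. A derivation of this degree comes from a constant vector field on $\Lg$ tangent to $\Obar$. Such fields form a proper $G$-submodule of $\Lg$, so they vanish.

Contraction with $\omega$ now shows that $1$-forms of weight less than $2$ vanish. The vector fields given by $\Lg$ have degree zero and span the tangent spaces of $\Ot$. Contracting with them gives the claim for $2$-forms.
\end{proof}

The next proof uses Namikawa's uniqueness theorem for homogeneous symplectic forms \cite{Nam13}. We recall the short argument.

\begin{lemma}\label{moser}
If $X$ is a cotangent model of $Y$, then the isomorphism $(T^*X)^\aff\cong Y$ can be chosen so that $\omega_X-\omega$ is a sum of forms of weight greater than $2$.
\end{lemma}
\begin{proof}
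Let $\eta$ be the weight-two component of $\omega_X$. It is closed. By Lemma~\ref{nonnegative} there are no lower components, so Lemma~\ref{birational} gives $\eta^n=c\,\omega^n$. Thus $\eta$ is symplectic.

The algebraic group of graded automorphisms of $R$ acts on the finite-dimensional space of closed $2$-forms of weight two on $Y_\reg$. Let $\beta$ and $\gamma$ lie in this space, with $\gamma$ symplectic. The equation $\iota_v\gamma=\frac12\iota_\partial\beta$ defines a derivation $v$ of degree zero with $\mathcal L_v\gamma=\beta$. So the orbit of $\gamma$ is open. Two open orbits must coincide, so a graded automorphism carries $\eta$ to $\omega$.
\end{proof}

Let $E$ be the generator of $\phi$, and write $E=E_0+E_1+\cdots$ by degree. With the choice in Lemma~\ref{moser}, the lowest term of the identity $\mathcal L_E\omega_X=\omega_X$ is $\mathcal L_{E_0}\omega=\omega$.

\begin{lemma}\label{leadingterm}
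Let $E$ be any diagonalizable derivation of $R$ with eigenvalues in $\mathbb Z_{\ge0}$ and with $\mathcal L_{E_0}\omega=\omega$. After conjugation by an element of $G$, the derivation $E_0$ generates a lift to $Y$ of the action \eqref{sigma}, where $\mu$ is zero or is the fundamental coweight of a cominuscule root.
\end{lemma}
\begin{proof}
By Lemma~\ref{nonnegative}, $E$ preserves the ideals $R_{\ge k}$, and it induces $E_0$ on $R_{\ge k}/R_{>k}$. So $E_0$ is also diagonalizable with eigenvalues in $\mathbb Z_{\ge0}$, and it generates a $\Gm$-action.

The field $v=E_0-\frac12\partial$ has degree zero and preserves $\omega$. Thus $\iota_v\omega$ is closed of weight two, and it is the differential of an element of $R_2=\Lg$. Hence $E_0$ covers the linear vector field $1-\ad\mu$ on $\Lg$, for some $\mu\in\Lg$. It follows that $\ad\mu$ is diagonalizable and that its eigenvalues are integers at most $1$. We may conjugate $\mu$ to a dominant coweight. Its value on the highest root is then $0$ or $1$, as claimed.
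\end{proof}

Fix an isomorphism $(T^*X)^\aff\cong Y$ normalized by Lemmas~\ref{moser} and~\ref{leadingterm}. Let $Z=Z(Q,\Ot_M)$ be given by Propositions~\ref{completion} and~\ref{structure}. For suitable $k$, the action $t\mapsto\sigma_{t^k}$ is given by a cocharacter of $\Gamma$. The $k$th roots of unity act trivially on $Y$, and so on $Z$. Thus both $\phi$ and $\sigma$ act on $Z$. We compare them by the Poincar\'e--Dulac normal form.

\begin{lemma}\label{conjugacy}
Let $z\in G/Q\subset Z$ be fixed by $\sigma$. Then $z$ is fixed by $\phi$, and $E$ is conjugate to $E_0$ by an automorphism of the completed local ring of $Z$ at $z$.
\end{lemma}
\begin{proof}
Take a $\sigma$-stable affine neighborhood of $z$ in $G/Q$. Its preimage in $Z$ is affine, with coordinate ring $A=\bigoplus_{k\ge0}A_k$ graded by $\delta$. The vector field $E$ is a derivation of $A$. Its homogeneous components are the $E_k$, since $A$ and $R$ have the same fraction field. Let $\mathfrak a\subset A$ be the ideal of $z$. It contains $A_{>0}$, so $E$ vanishes at $z$, and $\phi$ fixes $z$.

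For each $j$ we have $A_{\ge k}\subset\mathfrak a^j$ when $k$ is large. Hence a derivation of positive degree acts nilpotently on $A/\mathfrak a^j$, and it acts by zero if its degree is large.

The operator $\ad E_0$ is diagonalizable on derivations of each degree, because $\sigma$ acts algebraically on $A$ and commutes with $\delta$. So we can write $E_1=[E_0,D_1]+N_1$ in degree one, with $[E_0,N_1]=0$. Conjugation by $\exp D_1$ replaces $E_1$ by $N_1$ and otherwise changes only higher terms. Repeat this in degrees $2,3,\dots$. The product of the exponentials converges to an automorphism of $\varprojlim A/\mathfrak a^j$. It conjugates $E$ to $E_0+\sum_{k>0}N_k$, where each $N_k$ has degree $k$ and commutes with $E_0$.

On $A/\mathfrak a^j$, both $E$ and $E_0$ are semisimple, since they generate $\Gm$-actions fixing $z$. The sum $\sum N_k$ is nilpotent there. By uniqueness of the Jordan decomposition, it is zero.
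\end{proof}

\begin{proof}[Proof of Theorem~\ref{covers}]
We begin with existence. If $\OO_M=0$, take $X=G/Q$. Suppose that $\Ot_M$ is admissible, and put $Z=Z(Q,\Ot_M)$. Let $N^-$ be the unipotent radical of the parabolic opposite to $Q$. The part of $Z$ over the open cell of $G/Q$ is
\begin{equation}\label{chart}
    V=N^-\times Y_M\times\Ln.
\end{equation}
By Proposition~\ref{admissible}, $\sigma$ acts on $Y_M$. It acts on $V$ factor by factor, using conjugation by $\mu(t)^{-1}$ on $N^-$. For suitable $k$, the action $t\mapsto\sigma_{t^k}$ extends to $Z$ by means of $G$ and the dilation of $Y_M\times\Ln$. The $k$th roots of unity act trivially on $V$, so $\sigma$ acts on $Z$. We have
\begin{equation}\label{chartsets}
    V^+=V,\qquad V^s=N^-\times Y_M^s\times\Ln.
\end{equation}

The group $L$ commutes with $\sigma$. The set $L\cdot V$ is the preimage of $P^-Q/Q$, so it is big in $Z$ by Lemma~\ref{bruhat}. By Proposition~\ref{admissible}, the smooth open set $S=L\cdot(V\setminus V^s)$ is also big. The form $\omega$ has weight one for $\sigma$, so Lemma~\ref{cotangent} gives $S\cong T^*X$. Therefore $(T^*X)^\aff=Z^\aff=Y$. If $M=G$, then $X$ is locally closed in $Y$ and hence quasi-affine.

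Now let $\Ot$ be saturated, and let $X$ be a cotangent model of $Y$. Take $Z=Z(Q,\Ot_M)$ and $\sigma$ as in Lemma~\ref{conjugacy}. We claim that every $\sigma$-fixed point $z\in G/Q$ satisfies
\begin{equation}\label{constraint}
    a(z)\ne1,\qquad b(z)\ge2.
\end{equation}
By Lemmas~\ref{formalinvariants} and~\ref{conjugacy}, these numbers are the same for $\sigma$ and for $\phi$. We compute them for $\phi$, on a $\phi$-stable affine neighborhood $U$ of $z$. Each point of $T^*X$ has its limit in the zero section $X$, which lies in $Z_\reg$. So $U^s$ misses the big open set $T^*X$, and $b(z)\ge2$. If $U\cap X=\varnothing$, then $U^+$ also misses $T^*X$, and $a(z)\ge2$. Otherwise $U^+$ contains the open set $T^*(U\cap X)$, and $a(z)=0$. This proves \eqref{constraint}.

Next we compute with $\sigma$. At the base point of $G/Q$ we use the chart \eqref{chart}, for which \eqref{chartsets} again holds. Every component of $Y_M^s$ is $\delta$-stable and so passes through the vertex. Thus \eqref{constraint} shows that $Y_M\setminus Y_M^s$ is big.

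If $\mu=0$, then $\sigma$ contracts $Y_M$ to its vertex. So $Y_M^s$ is empty, and $Y_M$ is a point by Lemma~\ref{cotangent}. Hence $\OO_M=0$.

Otherwise $\mu$ belongs to a cominuscule root $\alpha$. Suppose that $\alpha\notin\Delta_M$, and take $z=s_\alpha Q$. A $\sigma$-stable affine neighborhood of $z$ is the product of $s_\alpha N^-s_\alpha^{-1}$ and the fiber of $Z$ over $z$. The fiber is finite over $\Lg$, so all its points have limits. On the first factor, the root subgroup of a root $\beta$ has weight $-\langle\beta,\mu\rangle$. The root $\alpha$ occurs in this factor, and no other positive root does. So there is exactly one negative weight, and $a(z)=1$. This contradicts \eqref{constraint}. Hence $\alpha\in\Delta_M$, and $\Ot_M$ is admissible by Proposition~\ref{admissible}.

Finally, if $X$ is quasi-affine, then $Z=Y$ is affine. So $Q=G$ and $\Ot_M=\Ot$. Since $\OO\ne0$, this cover is admissible.
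\end{proof}

In particular, the double covers of all the orbits listed in the proof of Lemma~\ref{dense} have quasi-affine models.

\section{The list of orbits.}

\begin{lemma}\label{unsaturated}
A nonzero orbit $\OO$ that is not saturated is either birationally Richardson or is the orbit $\widetilde A_1$ in $G_2$.
\end{lemma}
\begin{proof}
In $G_2$, the minimal orbit has normal closure. The two orbits larger than $\widetilde A_1$ are even, hence birationally Richardson.

Assume that $\Lg$ is not of type $G_2$. We have $R_1=0$, so $\Lg'=R_2$ is larger than $\Lg$. The map $Y\to\Obar$ factors through a nilpotent orbit closure $\Obar{}'\subset\Lg'$, and the projection $\Obar{}'\to\Obar$ is finite and birational. By \cite[Theorem~2]{BK}, the pair $(\Lg,\Lg')$ is one of
\begin{gather*}
(\so_{2r+1},\so_{2r+2}),\quad(\mathfrak{sp}_{2r},\mathfrak{sl}_{2r}),\quad(F_4,E_6),\quad(\mathfrak{sl}_3,G_2),\\
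(\so_{2r},\so_{2r+1}),\quad(\so_9,F_4),\quad(\so_8,F_4).
\end{gather*}
In each case a nontrivial automorphism of $\Lg'$ fixes $\Lg$ pointwise. If it preserved $\OO'$, then by birationality it would fix $\OO'$ pointwise. This is impossible, since $\OO'$ spans $\Lg'$.

Outside type $D$, automorphisms preserve all nilpotent orbits. So we are in the first case, the automorphism comes from a reflection, and $\OO'$ is very even. The kernel of the projection $\Lg'\to\Lg$ contains an element of Jordan type $(3,1^{2r-1})$. By finiteness, this element is not in the cone $\Obar{}'$. Hence $\OO'$ has type $(2^{r+1})$. This orbit is even, so $Y$ has a symplectic resolution. By \cite{Fu03}, $\OO$ is birationally Richardson.
\end{proof}

We recall some known facts. An orbit is \emph{birationally rigid} if it is not birationally induced from a proper Levi subalgebra. Birational induction is transitive. Every nilpotent orbit is birationally induced from a birationally rigid orbit of a Levi subalgebra, and this pair is unique up to conjugacy \cite[\S4]{Los}. We call it the \emph{rigid datum} of the orbit. In type $A$, the orbit in the rigid datum is always zero.

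In types $B$, $C$ and $D$, let $\lambda^\flat$ be the partition whose successive differences lie in $\{0,1\}$ and are congruent modulo $2$ to those of $\lambda$. Its largest part is $d(\lambda)$. The orbit of type $\lambda$ is birationally induced from the orbit $0\times\OO_{\lambda^\flat}$ in a Levi subalgebra $\prod\mathfrak{gl}_{p_i}\times\so_k$ or $\prod\mathfrak{gl}_{p_i}\times\mathfrak{sp}_k$. This is the rigid datum unless $\lambda^\flat=(2^{2m},1^2)$ in type $D$, in which case the orbit is birationally Richardson \cite{Nam09,LMM}.

\begin{proof}[Proof of Theorem~\ref{main}]
Birationally Richardson orbits have models, which settles type $A$. For $\widetilde A_1$ in $G_2$, Levasseur and Smith \cite{LS} identified $\OO^\aff$ with the minimal orbit closure of $\so_7$. This has a model by \cite{FuLiu}, or by Theorem~\ref{covers}.

By Lemma~\ref{unsaturated} and Theorem~\ref{covers}, any other orbit $\OO$ has a model exactly when it is birationally induced from a nonzero admissible cover $\Ot_M$. This cover has degree one, because $Z(Q,\Ot_M)\to\Obar$ is birational. If $\Lm_\alpha$ has type $A$, then $\OO$ is birationally Richardson by transitivity. So we need the cases in which $\Lm_\alpha$ is not of type $A$, and $\OO_M\ne0$ meets $\Lm_\alpha\cap\Lu$ in a nonempty set that is not dense. The nilpotent orbits meet an abelian nilradical in its rank strata. With the Bourbaki numbering, we obtain the following list.
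\[
\begin{array}{c|c|c|l}
\Lg&\alpha&\Lm_\alpha&\OO_M\\ \hline
B_r,\ D_r&\alpha_1&\Lg&\text{minimal}\\
C_r&\alpha_r&C_k&(2^j,1^{2k-2j}),\quad 0<j<k\\
D_r&\alpha_{r-1},\alpha_r&D_k&(2^{2j},1^{2k-4j}),\quad 0<2j\le k-2\\
E_6&\alpha_1,\alpha_6&E_6\text{ or }D_5&\text{minimal}\\
E_7&\alpha_7&E_7&A_1,\ 2A_1\\
E_7&\alpha_7&D_6&\text{minimal}
\end{array}
\]
In the factors $D_5\subset E_6$ and $D_6\subset E_7$, the root $\alpha$ is the first simple root of the factor.

In type $B$, the birationally Richardson orbits are those with $d(\lambda)=1$, and the list adds only the minimal orbit.

In types $C$ and $D$, the listed orbits are birationally rigid. Their partitions are exactly the partitions $\lambda^\flat$ with largest part $2$, other than $(2^{2m},1^2)$ in type $D$. The birationally Richardson orbits account for that exception and for $d(\lambda)\le1$. By uniqueness of the rigid datum, a model exists exactly when $d(\lambda)\le2$.

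The minimal orbit of $D_5$ induces $A_2+A_1$ in $E_6$, and the minimal orbit of $D_6$ induces $A_3$ in $E_7$ \cite{dGE}. Both induced orbits are simply connected \cite[\S8.4]{CM}, so both inductions are birational. The list has no entry of type $G_2$, $F_4$ or $E_8$. This gives the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threetypes}]
In types $G_2$, $F_4$, $E_8$, a flag variety other than a point has dimension at least $5$, $15$, $57$. The minimal orbits have dimension $6$, $16$, $58$. So they are not Richardson orbits.

(1) If $\Obar$ has a model $X$, then $\Obar$ is normal and $\OO$ is saturated. We shrink $X$ as in Section~\ref{partial} and follow the proof of Theorem~\ref{covers}. There is no cominuscule root, so $\mu=0$ and $Z=T^*(G/Q)$. In particular, $\OO$ is Richardson and is not minimal.

Every point $z\in G/Q$ is fixed by $\sigma$ and has $a(z)=0$. The same then holds for $\phi$. So a $\phi$-stable affine neighborhood $U$ of $z$ satisfies $U^+=U$ and meets $X$. Its fixed locus is irreducible and contains $U\cap X$ as an open subset. By dimension, this fixed locus is $U\cap G/Q$. The limit map $U\to U\cap G/Q$ is a fiber bundle \cite{BB}, and the preimage of the complement of $X$ misses the big open set $T^*X$. Hence $X$ is a big open subset of $G/Q$.

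(2) Given a Poisson isomorphism, the generator of fiber dilation satisfies $\mathcal L_E\omega=\omega$. Lemma~\ref{leadingterm} gives $E_0=\frac12\partial$. Thus $E$ acts on $R_{\ge2j}/R_{>2j}$ by the scalar $j$. Taking the component of degree $2j$ maps the $j$-eigenspace of $E$ isomorphically onto $R_{2j}$, and these maps respect products and brackets. We may therefore assume that the isomorphism identifies $H^0(X,\Sym^jT_X)$ with $R_{2j}$ for all $j$.

Now $\Lg$ is the Lie algebra of vector fields on $X$, and $T^*X\to\Obar$ is the moment map. The image of $T_x^*X$ is $\Lg_x^\perp$, where $\Lg_x$ is the subalgebra of fields vanishing at $x$. By Lemma~\ref{parabolic}, this image is the nilradical of a parabolic subalgebra. It lies in $\Obar$, and it meets $\OO$ for general $x$. So $\OO$ is Richardson, a contradiction.
\end{proof}

The last result shows that some hypothesis on the dimension or on the bracket is needed.

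\begin{theorem}\label{anyvariety}
Every normal affine variety $Y$ of dimension $m>0$ is isomorphic to $(T^*X)^\aff$ for a smooth quasi-projective variety $X$ of dimension $m+1$.
\end{theorem}
\begin{proof}
Let $W\to Y$ be a projective resolution, and let $\overline W$ be a smooth projective compactification of $W$. Let $C$ be a smooth projective curve of genus two. Intersect $m$ general members of a very ample linear system on $\overline W\times C^{m+1}$, and let $X$ be the part of the intersection over $W$. By Bertini's theorem, $X$ is smooth and irreducible. The map $X\to W$ is projective, and its general fiber is a smooth connected complete intersection curve in $C^{m+1}$. Hence $\C[X]=\C[W]=\C[Y]$.

The projection $(p_0,\dots,p_m):X\to C^{m+1}$ is dominant, because $m$ ample divisors on $\overline W$ always meet. So it is generically \'etale, and $\Sym^kT_X$ is a subsheaf of $\Sym^k\bigl(\bigoplus_ip_i^*T_C\bigr)$. A complete intersection curve dominates each factor $C$. For $k>0$, the latter sheaf is therefore a sum of line bundles of negative degree on the general fiber of $X\to W$. It has no nonzero section. Thus $\C[T^*X]=\C[X]=\C[Y]$.
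\end{proof}

\end{document}
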